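\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BC}{\mathbf{BC}}
\newcommand{\UBC}{\mathbf{UBC}}
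\newcommand{\Met}{\mathbf{Met}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Spt}{\mathbf{Sp}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\KX}{K^{G,\cX}_{\bC}}
\newcommand{\bKX}{\bar K^{G,\cX}_{\bC}}
\newcommand{\KA}{K^{G,\mathrm{An}}_{\bC}}
\newcommand{\KAlf}{K^{G,\mathrm{An},\mathrm{lf}}_{\bC}}
\newcommand{\EG}{\underline{E}G}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\title{Paschke duality for proper $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Paschke transformation of Bunke, Engel and Land from coarse geometric to analytic equivariant $K$-homology, for a countable group $G$ and coefficients in a $G$-$C^*$-category. It is known to be an equivalence on $G$-finite complexes with finite stabilizers and, for finite $G$, on finite-dimensional complexes. We show that, once one control condition in its domain is dropped, it is an equivalence on every second countable, locally compact metric space with a proper isometric action. For the unmodified transformation this statement is false, even for free, cocompact, zero-dimensional spaces. If $G$ embeds coarsely into a Hilbert space, we show that it is true precisely when $G$ satisfies a $K$-theoretic finiteness condition. This condition holds if $G$ has a cocompact classifying space for proper actions.
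\end{abstract}

\tableofcontents

\section{Introduction and statements}

The subject of this paper is equivariant Paschke duality for spaces which are neither cocompact nor homotopy equivalent to complexes. We fix a countable discrete group $G$ and a $G$-$C^*$-category $\bC$ which is effectively additive and has countable AV-sums \cite[Sec.~2]{BEL}. An example is the category $\Hilb_c(A)$ of Hilbert modules and compact operators over a $G$-$C^*$-algebra $A$. For these data Bunke, Engel and Land \cite{BEL} construct the Paschke transformation
\begin{equation}\label{eq:p}
p\colon \KX\to \KA
\end{equation}
of spectrum-valued functors on the category $G\UBC$ of $G$-uniform bornological coarse spaces. Its domain and target are
\[
\KX(X)=K\bC\cX^G(\cO^\infty(X)\otimes G_{can,max})\,,\qquad \KA(X)=\KK^G(C_0(X),\bQ^{(G)}_{\std})\,.
\]
Here $K\bC\cX^G$ is equivariant coarse $K$-homology, $\cO^\infty$ is the cone at infinity, $G_{can,max}$ is $G$ with the canonical coarse structure and the maximal bornology, and $\bQ^{(G)}_{\std}$ is the Calkin category of $\bC$. We omit the functor $\iota^{\mathrm{top}}$ of \cite{BEL} from the notation.

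By a \emph{finite proper complex} we mean a $G$-finite $G$-simplicial complex with finite stabilizers, equipped with its spherical path metric. The main theorem \cite[Thm.~1.5]{BEL} gives two cases in which \eqref{eq:p} is an equivalence.
\begin{enumerate}
\item[(a)] $X$ is homotopy equivalent to a finite proper complex.
\item[(b)] $G$ is finite, $\bC$ has all very small AV-sums, and $X$ is homotopy equivalent to a countable finite-dimensional $G$-simplicial complex.\footnote{We take the complexes in (b) to be locally finite, since the proof gives the set of simplices the minimal bornology.} In this case the target is replaced by its locally finite version $\KAlf$.
\end{enumerate}
Whether the argument for (b) extends to infinite groups is left open after \cite[Lem.~8.3]{BEL}.

We prove two theorems. Theorem~\ref{thm:A} removes all finiteness conditions, for every group, after a change of the domain which has no effect in the cases (a) and (b). Theorem~\ref{thm:B} describes, for a large class of groups, exactly when this change is unnecessary.

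\subsubsection*{The spaces}

\begin{ddd}\label{def:met}
We let $G\Met$ be the full subcategory of $G\UBC$ of the objects $X$ with the following properties:
\begin{enumerate}
\item The uniform structure is induced by a $G$-invariant metric.
\item $X$ is locally compact and second countable, and $G$ acts properly.
\item The bounded subsets are the relatively compact ones.
\end{enumerate}
\end{ddd}

Every proper metric space with a proper isometric action belongs to $G\Met$. There is no condition on the quotient, the dimension, the local topology or the orders of the stabilizers. By homotopy invariance, the equivalences below also hold on objects of $G\UBC$ which are homotopy equivalent to objects of $G\Met$.

\subsubsection*{Paschke duality without finiteness conditions}

The factor $G_{can,max}$ has two effects. It makes the action free, and it bounds the propagation of operators in the direction of $G$. Only the first is needed to construct $p$. We therefore give $G$ the maximal coarse structure and set
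\[
\bKX(X):=K\bC\cX^G(\cO^\infty(X)\otimes G_{max,max})\,.
\]
The identity of $G$ induces a transformation $\kappa\colon \KX\to\bKX$.

\begin{theorem}\label{thm:A}\mbox{}
\begin{enumerate}
\item\label{A1} The Paschke transformation has a factorization
\[
p\colon \KX\xrightarrow{\ \kappa\ }\bKX\xrightarrow{\ \bar p\ }\KA\,.
\]
\item\label{A2} The morphism $\bar p_X$ is an equivalence for every $X$ in $G\Met$.
\item\label{A3} For every $X$ in $G\Met$ the canonical morphisms $\bKX(X)\to K\bC\cX^G(\cO^\infty(X))$ and $\KA(X)\to\KAlf(X)$ are equivalences.
\end{enumerate}
\end{theorem}

\begin{kor}\label{kor:A}
Let $X$ be in $G\Met$.
\begin{enumerate}
\item If $G$ is finite, then $p_X$ is an equivalence.
\item If $G$ is arbitrary and $\bC=\Hilb_c(A)$ for a unital $G$-$C^*$-algebra $A$, then there is a natural equivalence
$K\bC\cX^G(\cO^\infty(X))\simeq\Sigma\KK^G(C_0(X),A)$.
\end{enumerate}
\end{kor}

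The first assertion extends (b) from finite-dimensional complexes to all of $G\Met$, and it needs neither uncountable sums nor a change of the target.

\subsubsection*{The original Paschke transformation}

For infinite groups one cannot replace $\bar p$ by $p$ in Theorem~\ref{thm:A}, and the question raised after \cite[Lem.~8.3]{BEL} has a negative answer. Let $\NN^+$ be the one-point compactification of $\NN$.

\begin{prop}\label{prop:counter}
If $G$ is not finitely generated and $\bC=\Hilb_c(\CC)$, then $p_X$ is an equivalence neither for the discrete space $X=G\times\NN$ nor for the cocompact space $X=G\times\NN^+$.
\end{prop}

The obstruction is a finiteness property of the group. Let $K\bC^G$ be the Davis--L\"uck type equivariant homology theory of \cite[Sec.~12]{BEL}. For $\bC=\Hilb_c(\CC)$ its values on proper $G$-CW-complexes are the usual equivariant $K$-homology. We choose a countable simplicial model $\EG$ of the classifying space for proper actions and an exhaustion $W_1\subseteq W_2\subseteq\cdots$ by $G$-finite subcomplexes. For a finite proper complex $L$ we set
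\[
M_d(L):=\cofib\big(K\bC^G(W_d\times L)\to K\bC^G(L)\big)\,.
\]
Since $\EG\times L\to L$ is a $G$-homotopy equivalence, we have $\colim_d M_d(L)\simeq0$. We ask for this vanishing to be uniform.

\begin{ddd}\label{def:fin}
The group $G$ is called $K\bC$-finite if for every $d$ there is $d'\ge d$ such that $\pi_*M_d(L)\to\pi_*M_{d'}(L)$ is zero for all finite proper complexes $L$. It is called $K\bC$-finite on orbits if the same holds with $L$ running only over the orbits $G/H$ with $H$ finite.
\end{ddd}

Any two exhaustions of any two models are interleaved up to $G$-homotopy, so the choices do not matter. In particular, a group with a $G$-finite model for $\EG$ is $K\bC$-finite for every $\bC$.

\begin{theorem}\label{thm:B}\mbox{}
\begin{enumerate}
\item\label{B1} If $G$ is $K\bC$-finite, then $p_X$ has a right inverse for every $X$ in $G\Met$.
\end{enumerate}
For the next two assertions we assume that $G$ embeds coarsely into a Hilbert space or satisfies the Baum--Connes conjecture with coefficients.
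\begin{enumerate}\setcounter{enumi}{1}
\item\label{B2} The morphism $p_X$ is an equivalence for every $X$ in $G\Met$ if and only if $G$ is $K\bC$-finite.
\item\label{B3} The morphism $p_X$ is an equivalence for every countable, locally finite, finite-dimensional $G$-simplicial complex $X$ with finite stabilizers if and only if $G$ is $K\bC$-finite on orbits.
\end{enumerate}
\end{theorem}

\begin{kor}\label{kor:B}
If $G$ embeds coarsely into a Hilbert space and has a $G$-finite model for $\EG$, then $p_X$ is an equivalence for every $\bC$ and every $X$ in $G\Met$.
\end{kor}

This applies, for instance, to hyperbolic groups and to arithmetic groups, see \cite{Lueck,GHW}. In Section~\ref{sec:crit} we give a $K\bC$-finite group which is not finitely presented. We also show that for Thompson's group $F$ the transformation $p$ is an equivalence on the complexes of Assertion~\ref{thm:B}.\ref{B3}, but not on all of $G\Met$.

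\subsubsection*{The method}

Excision and homotopy invariance determine a homology theory on finite complexes. To determine it on $G\Met$ one also needs that decreasing intersections of closed subsets are sent to limits. Analytic $K$-homology has this property, and the main work is to prove it for the cone. In Section~\ref{sec:cc} we compress the radial coordinate of the cone and obtain a description in terms of continuous control, which depends only on the topology of $X$. In Section~\ref{sec:steenrod} we deduce the limit property for coarse homology theories which send free unions to products. The twist by $G_{max,max}$ is such a theory, and the proof of Theorem~\ref{thm:A} ends in Section~\ref{sec:A}.

The twist by $G_{can,max}$ is a reduced crossed product, and crossed products by infinite groups do not commute with infinite products. In Section~\ref{sec:assembly} we use an assembly map to approximate $\KX$ by theories which do have the limit property. This leads to Theorem~\ref{thm:B} in Section~\ref{sec:crit}.

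\subsection*{Further remarks}

\begin{rem}
Our proofs use \cite[Thm.~1.5]{BEL} as an input; we give no new argument for orbits. The general strategy is Milnor's proof of the uniqueness of Steenrod homology \cite{Milnor}. For the trivial group, the relation between continuous control and the $K$-homology of compact metrizable spaces is due to Higson, Pedersen and Roe \cite{HPR}. Related non-equivariant results for non-compact spaces are due to Wright \cite{Wright} and to Qiao and Roe \cite{QR}. Equivariant continuous control appears in \cite{BFJR}. Excision and restriction to open subsets, as in Proposition~\ref{prop:pairs}, were established for controlled algebraic $K$-theory by Weiss \cite{Weiss}.

In the setting of \cite{BEL}, Bunke notes in \cite[Sec.~3.4]{Bunke} that the coarse side is not known to be locally finite. Theorem~\ref{thm:A} shows that $\bKX$ is locally finite on $G\Met$, and Proposition~\ref{prop:counter} shows that $\KX$ need not be.
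\end{rem}

\begin{rem}
There are equivariant Paschke duality theorems for cocompact spaces in which the domain is the $K$-theory of an algebra of pseudolocal operators on one large module. We refer to Benameur and Roy \cite{BR} and, for \'etale groupoids, to Guo \cite{Guo} and Mao \cite{Mao}. These results do not concern the cone, and by Proposition~\ref{prop:counter} their analogue for \eqref{eq:p} is false. Nishikawa \cite{Nis} describes equivariant $K$-homology by crossed products of localization algebras, which is close in spirit to Section~\ref{sec:assembly}.
\end{rem}

\begin{rem}
Some conditions on $X$ are necessary in Theorem~\ref{thm:A}. The non-proper example of \cite[Rem.~8.5]{BEL} applies to $\bar p$ as well. For the bornology, let $G$ be trivial, let $\bC=\Hilb_c(\CC)$, and let $X$ be the discrete space $\NN$ with the minimal coarse structure and the maximal bornology. Then $\pi_1\KX(X)\cong\bigoplus_{\NN}\mathbb{Z}$ is countable. But $C_0(X)=C(\beta\NN)$, and the points of $\beta\NN$ give distinct classes in $\pi_1\KA(X)$, since any two are separated by a map to a two-point space.

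One question remains open. We do not know whether Assertions~\ref{thm:B}.\ref{B2} and \ref{thm:B}.\ref{B3} hold for all countable groups. For a $K\bC$-finite group our proof shows that $p_X$ is an equivalence exactly when the Baum--Connes assembly map is an equivalence for one coefficient object depending on $X$, see \eqref{eq:N}.
\end{rem}

\section{Roe categories and regular coarse homology theories}\label{sec:roe}

We use the category $G\BC$ of $G$-bornological coarse spaces and the notion of an equivariant coarse homology theory $E\colon G\BC\to\Spt$ from \cite{BEKW}. For an invariant subset $Y$ or an invariant big family $\cY$ of $Z$ we write
\[
E(Z,Y):=\cofib(E(Y)\to E(Z))\,,\qquad E(Z,\cY):=\colim_{Y\in\cY}E(Z,Y)\,.
\]
Excision says that $E(Z',\cY\cap Z')\simeq E(Z,\cY)$ if $Z'$ is invariant and $Z\setminus Z'$ lies in a member of $\cY$. By $Z_V$ we denote $Z$ with the coarse structure generated by an invariant entourage $V$.

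For $X$ in $G\UBC$ the cone $\cO(X)$ is the set $[0,\infty)\times X$ with the product bornology. By \cite[Def.~4.4]{BEL}, a set $V$ of pairs $((t,x),(t',x'))$ is an entourage if and only if
\begin{itemize}
\item $|t-t'|$ is bounded on $V$, and the pairs $(x,x')$ form a coarse entourage of $X$, and
\item every uniform entourage of $X$ contains $(x,x')$ as soon as $\max(t,t')$ is large enough.
\end{itemize}
We set $N_n:=[0,n]\times X$ and $\cN:=(N_n)_{n\in\NN}$. The subspaces $(-\infty,n]\times X$ of $\cO^\infty(X)$ are flasque, so that excision and coarse invariance give natural equivalences
\begin{equation}\label{eq:cone}
E\cO^\infty(X)\simeq E(\cO(X),\cN)\simeq E(\cO(X),N_0)\,.
\end{equation}

We write $K$ for the $K$-theory of $C^*$-categories and $\bV^G(Z)$ for the Roe category $\bar\bC^{G,\mathrm{ctr}}_{\mathrm{lf}}(Z)$ of \cite[Def.~3.2]{BEL}. Thus $K\bC\cX^G=K\circ\bV^G$. An object $(C,\rho,\mu)$ of $\bV^G(Z)$ is a $G$-object of $\bC$ with an equivariant, locally finite, projection-valued measure $\mu$ on $Z$. The morphisms are the norm limits of invariant controlled multiplier morphisms. If we forget the actions on $Z$ and $\bC$, we get the non-equivariant Roe category $\bV(Z)$, on which $G$ acts by functoriality.

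For a big family $\cY$, the morphisms supported on members of $\cY$ generate an ideal $\bV^G(\cY\subseteq Z)$. There is a natural equivalence
\begin{equation}\label{eq:quot}
K\bC\cX^G(Z,\cY)\simeq K\big(\bV^G(Z)/\bV^G(\cY\subseteq Z)\big)\,,
\end{equation}
see \cite{BEK} or the proof of \cite[Lem.~6.1]{BEL}. With $Y^c:=Z\setminus Y$, the norm of the class of $b\colon(C,\rho,\mu)\to(C',\rho',\mu')$ in the quotient is
\begin{equation}\label{eq:norm}
\inf_{Y\in\cY}\|b\,\mu(Y^c)\|=\inf_{Y\in\cY}\|\mu'(Y^c)\,b\|=\inf_{Y\in\cY}\|\mu'(Y^c)\,b\,\mu(Y^c)\|\,.
\end{equation}
Indeed, each of these operators differs from $b$ by an element of the ideal, and each of these seminorms vanishes on the ideal.

The following definition collects the properties of coarse $K$-homology which the geometric arguments need.

\begin{ddd}\label{def:reg}
An equivariant coarse homology theory $E$ is called regular if it has the following properties:
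\begin{enumerate}
\item[(R1)] If $A\subseteq Z$ is invariant and coarsely dense, i.e., $V[A]=Z$ for some entourage $V$, then $E(A)\to E(Z)$ is an equivalence.
\item[(R2)] Let $Z_0\to Z_1$ be a morphism which is the identity of the underlying $G$-bornological spaces, and let $\cY$ be an invariant big family on $Z_1$. If every entourage of $Z_1$ restricts to an entourage of $Z_0$ on the complement of some member of $\cY$, then $E(Z_0,\cY)\to E(Z_1,\cY)$ is an equivalence.
\item[(R3)] The functor $E\cO^\infty$ on $G\UBC$ is homotopy invariant.
\end{enumerate}
It is called countably additive if $E(\bigsqcup^{\mathrm{free}}_mZ_m)\to\prod_mE(Z_m)$ is an equivalence for every sequence $(Z_m)_{m\in\NN}$ in $G\BC$.
\end{ddd}

Recall that the entourages of the free union are the unions $\bigcup_mV_m$ of arbitrary entourages $V_m$ of $Z_m$, and that its bounded subsets are the finite unions of bounded subsets of the $Z_m$. Regular theories are closed under colimits, and countably additive ones under finite colimits.

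In the situation of (R1) we also have
\begin{equation}\label{eq:dense}
E(A,\cY\cap A)\simeq E(Z,\cY)
\end{equation}
for every invariant big family $\cY$. To see this, take $V$ symmetric and invariant. The sets $Y':=Y\cup(V[Y]\cap A)$ for $Y$ in $\cY$ are interleaved with the members of $\cY$, and $Y'\cap A$ is coarsely dense in $Y'$.

For $Z$ in $G\BC$ we let $Z^\flat$ be the same $G$-coarse space with the bornology generated by the sets $GB$ for bounded $B$. We write $E_S:=E(-\otimes S)$ for the twist of $E$ by $S$ in $G\BC$.

\begin{lem}\label{lem:reg}\mbox{}
\begin{enumerate}
\item\label{reg1} If $G$ acts freely on $S$, then $K\bC\cX^G_S$ is regular.
\item\label{reg2} The theory $K\bC\cX^G_{G_{max,max}}$ is countably additive.
\item\label{reg3} Let $H$ be a subgroup of $G$ and $E$ be a regular $H$-equivariant theory. Then $Z\mapsto E(\mathrm{Res}^G_HZ^\flat)$ is a regular $G$-equivariant theory. It is countably additive if $E$ is.
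\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Thm.~3.5 and Lem.~4.8]{BEL} the functor $K\bC\cX^G_S$ is a strong coarse homology theory, so (R3) holds by \cite[Prop.~4.6]{BEL}. For (R1) we take $V$ invariant. In every orbit of $(Z\setminus A)\times S$ we choose a point $(z,s)$ and send it to a point $(a,s)$ with $a$ in $A$ and $(z,a)$ in $V$. As the orbits are free, this extends to an equivariant retraction $Z\otimes S\to A\otimes S$. It is close to the identity, so the inclusion is a coarse equivalence.

For (R2) we apply \eqref{eq:quot} to $Z_i\otimes S$ and the family $(Y\times S)_{Y\in\cY}$. The functor between the two quotient categories is the identity on objects, and it is isometric by \eqref{eq:norm}. Its image is dense, since a controlled morphism over $Z_1\otimes S$ becomes controlled over $Z_0\otimes S$ after cutting down to some $Y^c\times S$. So this functor is an isomorphism.

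For Assertion~\ref{reg2} note that $-\otimes G_{max,max}$ commutes with free unions. It therefore suffices to show that $K\bC\cX^G$ is countably additive. This is the countable case of \cite[Thm.~11.1]{BEK}; we give the argument to make clear that countable sums suffice. Forming AV-sums defines a functor
\[
\prod_m\bV^G(Z_m)\to\bV^G\Big(\bigsqcup\nolimits^{\mathrm{free}}_mZ_m\Big)\,.
\]
It is well-defined because a bounded family of morphisms can be approximated uniformly by families of controlled ones. It is fully faithful because every morphism in the target commutes with the projections $\mu(Z_m)$. It is essentially surjective because these projections have images by effective additivity. Finally, $K$ preserves products of additive $C^*$-categories \cite[Thm.~15.7]{BEadd}.

For Assertion~\ref{reg3} observe that $Z\mapsto\mathrm{Res}^G_HZ^\flat$ does not change the coarse structure. It commutes with passage to invariant subspaces, with free unions and with cones, and it preserves flasque spaces. So all the axioms carry over.
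\end{proof}

We shall need the description of Roe categories as crossed products, cf.\ \cite[Sec.~9]{BEK}. For an object $C$ of $\bC$ we choose an AV-sum $\hat C=\bigoplus_{h\in G}hC$ with isometries $e_h\colon hC\to\hat C$. It is a $G$-object, with the cocycle which permutes the summands. If $C$ carries a measure on $Z$, we place $hC$ with the translated measure on $Z\times\{h\}$.

\begin{lem}\label{lem:cross}
There is a unitary equivalence $\bV(Z)\rtimes_rG\to\bV^G(Z\otimes G_{can,min})$, natural in $Z$. It sends $C$ to $\hat C$, and a generator $(T,g)$ with $T\colon C\to g^{-1}C'$ to
\begin{equation}\label{eq:regrep}
\sum_{h\in G}e'_{hg^{-1}}\,(hT)\,e_h^*\,.
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{eq:regrep} is the regular representation which defines the reduced norm \cite[Sec.~2]{BEL}, so the functor is isometric. An invariant controlled morphism $\hat C\to\hat C'$ is determined by the column of its matrix at the unit of $G$. This column has finitely many non-zero entries, and they are controlled. So the morphism is a finite sum of operators \eqref{eq:regrep}, and the functor is full. An object $(D,\rho,\nu)$ of the target is unitarily isomorphic to $\hat C$, where $C$ is an image of $\nu(Z\times\{e\})$.
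\end{proof}

We say that $Z$ in $G\BC$ \emph{has proper orbits} if $\{g\in G\mid gz\in B\}$ is finite for every point $z$ and every bounded subset $B$. This holds for objects of $G\Met$ and for their cones.

\begin{lem}\label{lem:proper}
Assume that $Z$ has proper orbits.
\begin{enumerate}
\item\label{pr1} We have $\bV^G(Z^\flat\otimes G_{can,min})=\bV^G(Z\otimes G_{can,max})$.
\item\label{pr2} The projection induces an equivalence $K\bC\cX^G(Z\otimes G_{max,max})\to K\bC\cX^G(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
The two spaces in Assertion~\ref{pr1} have the same coarse structure. An invariant subset $L$ of $Z\times G$ is of the form $G(L_e\times\{e\})$. For bounded $B$, the map $(gz,g)\mapsto z$ from $L\cap(B\times G)$ to $L_e\cap GB$ is surjective with finite fibres. So the two spaces have the same invariant locally finite subsets, and hence the same Roe category.

The functor $\bV^G(Z\otimes G_{max,max})\to\bV^G(Z)$ is fully faithful. By the Morita invariance of $K$ \cite[Thm.~16.18]{BEadd} it suffices to show that every object $(C,\rho,\mu)$ of the target is a summand of an object in the image. Let $R$ be a set of representatives of the orbits in the support of $\mu$, and let $u\colon C_0\to C$ be an image of $\mu(R)$. Then $C_0$ is an object of $\bV(Z^\flat)$, so $\hat C_0$ is an object of $\bV^G(Z\otimes G_{max,max})$ by Assertion~\ref{pr1}. Let $\chi(z):=|G_z|^{-1/2}$ for $z$ in $R$ and $\chi(z):=0$ otherwise. The squares of the translates of $\chi$ sum to $1$ on the support of $\mu$. Therefore $\sum_he_h\,h(u^*\mu(\chi))\,\rho_h$ converges strictly to an invariant isometry $C\to\hat C_0$, which is controlled by the diagonal of $Z$.
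\end{proof}

\section{Cones and continuous control}\label{sec:cc}

Let $U$ be a second countable, locally compact Hausdorff space with a proper $G$-action. We say that a sequence $(t_i,u_i)$ in $[0,\infty)\times U$ \emph{tends to} $u$ in $U$ if $t_i\to\infty$ and $u_i\to u$. For a subset $Y$ of $[0,\infty)\times U$ we let $\partial Y$ be the set of points of $U$ to which some sequence in $Y$ tends.

\begin{ddd}\label{def:cc}
We let $\cO^c(U)$ be the $G$-set $[0,\infty)\times U$ with the bornology of relatively compact subsets. Its entourages are the subsets of the symmetric invariant sets $V$ with the following properties:
\begin{enumerate}
\item[(C1)] $V[B]$ is bounded for every bounded $B$.
\item[(C2)] If $(z_i,z_i')$ is a sequence in $V$ and $z_i$ tends to $u$, then $z_i'$ tends to $u$.
\end{enumerate}
For a closed invariant subset $A$ of $U$ we let $\cZ_A$ be the family of invariant subsets $Y$ with $\partial Y\subseteq A$, and we write $\cZ:=\cZ_\emptyset$. For an equivariant coarse homology theory $E$ we set
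\[
E^c(U):=E(\cO^c(U),\cZ)\,.
\]
\end{ddd}

The families $\cZ_A$ are big, since $\partial(V[Y])\subseteq\partial Y$ by (C2). Let $f\colon U\to U'$ be proper, continuous and equivariant. If the image of a sequence under $\id\times f$ tends to $u'$, then every subsequence has a further subsequence which tends to a point of $f^{-1}(u')$. It follows that $\id\times f$ is a morphism in $G\BC$ which preserves $\cZ$. So $E^c$ is a functor for such maps.

Let now $X$ be in $G\Met$. We fix an invariant metric $d$ which induces the uniform structure, scaled so that $V_0:=\{d\le1\}$ is a coarse entourage. We choose relatively compact subsets $B_k$ with $V_0[B_k]\subseteq B_{k+1}$ such that every compact subset lies in one of them, and we set
\begin{equation}\label{eq:ell}
\ell(x):=\min\{k\in\NN\mid x\in GB_k\}\,.
\end{equation}
The function $\ell$ is invariant and bounded on compact sets, and $|\ell(x)-\ell(x')|\le1$ if $d(x,x')\le1$.

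Condition (C2) has the following uniform version. For an entourage $V$ of $\cO^c(X)$, an integer $k$ and $\epsilon>0$ there is $\tau$ such that
\begin{equation}\label{eq:unif}
((t,x),(t',x'))\in V,\ \ \ell(x)\le k,\ \ t\ge\tau\quad\Longrightarrow\quad d(x,x')\le\epsilon,\ \ t'\ge1/\epsilon\,.
\end{equation}
Otherwise we could translate a sequence of counterexamples so that the points $x$ lie in $B_k$. A subsequence would then contradict (C2).

The identity is a morphism $\cO(X)\to\cO^c(X)$, and $N_0$ belongs to $\cZ$. By \eqref{eq:cone} we get a morphism $E\cO^\infty(X)\to E^c(X)$ which is natural in $X$ and $E$. For the rest of this section we assume that $E$ is regular.

\begin{prop}\label{prop:cc}
The morphism $E\cO^\infty(X)\to E^c(X)$ is an equivalence for every $X$ in $G\Met$.
\end{prop}

\begin{proof}
Let $X_{\sm}$ be $X$ with the coarse structure generated by $V_0$. Let $X_{\pr}$ be $X$ with the coarse structure generated by all symmetric invariant entourages which take bounded sets to bounded sets. Outside a suitable $N_n$, an entourage of $\cO(X_{\pr})$ is an entourage of $\cO(X_{\sm})$. So by (R2) the morphisms
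\begin{equation}\label{eq:smpr}
E\cO^\infty(X_{\sm})\to E\cO^\infty(X)\to E\cO^\infty(X_{\pr})
\end{equation}
are equivalences. By $u$-continuity we have
\begin{equation}\label{eq:colimVY}
E^c(X)\simeq\colim_{V,Y}E(\cO^c(X)_V,Y)\,,
\end{equation}
where $V$ runs over the symmetric invariant entourages and $Y$ over the members of $\cZ$ which contain $N_0$.

\emph{The compression map.} We fix $V$ and $Y$. We choose numbers $t_0=0$ and $t_k\ge t_{k-1}+1$ such that the following holds for $k\ge1$ and every $(t,x)$ with $\ell(x)\le k$ and $t\ge t_k$:
\begin{itemize}
\item $(t,x)$ does not belong to $Y$.
\item If $((t,x),(t',x'))$ is in $V$, then $d(x,x')\le1/k$ and $t'\ge t_{k-1}$.
\end{itemize}
This is possible by \eqref{eq:unif} and since $Y$ is invariant with $\partial Y=\emptyset$. We set
\[
\alpha(t):=\max\{k\mid t_k\le t\}\,,\qquad f(t,x):=\max\{0,\alpha(t)-\ell(x)\}\,,\qquad F(t,x):=(f(t,x),x)\,.
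\]
Then $f(t,x)\le t$, and $f(t,x)\to\infty$ as $t\to\infty$, uniformly for $x$ in compact sets. So $F$ is equivariant and proper, it fixes $N_0$, and it is close to the identity in $\cO^c(X)$.

Suppose that $j:=f(t,x)\ge1$ and put $k:=\alpha(t)=j+\ell(x)$. Then $(t,x)$ is not in $Y$. If $((t,x),(t',x'))$ is in $V$, then $d(x,x')\le1/j$, $\ell(x')\le\ell(x)+1$ and $\alpha(t')\ge k-1$, so that $f(t',x')\ge j-2$. By symmetry, $f$ varies by at most $2$ along $V$. Moreover, the projection of $V$ to $X\times X$ is an entourage of $X_{\pr}$ by (C1) and \eqref{eq:unif}. Together these facts show that $F$ is a morphism of pairs
\begin{equation}\label{eq:F}
F\colon(\cO^c(X)_V,Y)\to(\cO(X_{\pr}),N_0)\,.
\end{equation}

\emph{Surjectivity on homotopy groups.} A class in $\pi_*E^c(X)$ comes from some term of \eqref{eq:colimVY}. Since $F$ is close to the identity of $\cO^c(X)$, the class agrees with its image under $F$. By \eqref{eq:F} it therefore comes from $E\cO^\infty(X_{\pr})$.

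\emph{Injectivity on homotopy groups.} Let $\xi$ in $\pi_*E(\cO(X_{\sm}),N_0)$ vanish in $\pi_*E^c(X)$. By $u$-continuity, $\xi$ comes from the coarse structure generated by one entourage, and this representative vanishes in some term of \eqref{eq:colimVY}. For the corresponding map $F$ we get $F_*\xi=0$ in $\pi_*E(\cO(X_{\pr}),N_0)$. It remains to show that $F$ induces the same map as the equivalence \eqref{eq:smpr}.

We use a coarse homotopy in the sense of \cite{BEbook}. Consider the subspaces
\[
P:=\{(s,t,x)\mid s\le t\}\,,\qquad P_n:=P\cap\{s\le n\}\,,\qquad I:=P\cap\{s\ge0\}
\]
of $\RR\otimes\cO(X_{\sm})$. The shift $s\mapsto s-1$ shows that $P$ and the $P_n$ are flasque. By excision, $E(I,(I\cap P_n)_n)\simeq0$. The map $i_0(t,x):=(0,t,x)$ is a coarse equivalence onto each $I\cap P_n$, so $E(i_0)\colon E(\cO(X_{\sm}))\to E(I)$ is an equivalence. Both $i_0$ and $i_1(t,x):=(t,t,x)$ are sections of the projection $I\to\cO(X_{\sm})$, and they agree on $N_0$. Hence they induce the same map relative to $N_0$.

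Now define $H\colon I\to\cO(X_{\pr})$ by
\[
H(s,t,x):=(\max\{f(t,x),t-s\},x)\,.
\]
The first coordinate is at least $f(t,x)$, so $H$ is proper. It varies by a bounded amount along every entourage, because $|\alpha(t)-\alpha(t')|\le|t-t'|+1$ and $\ell$ is controlled on $X_{\sm}$. It is at most $t$, so the decay condition for the $X$-coordinate is preserved. Thus $H$ is a morphism. We have $H\circ i_0=\id$ and $H\circ i_1=F$, which finishes the proof.
\end{proof}

Let $X$ be in $G\Met$ and $A$ be a closed invariant subset. Then $\cO^c(A)$ is a subspace of $\cO^c(X)$ and a member of $\cZ_A$.

\begin{prop}\label{prop:pairs}\mbox{}
\begin{enumerate}
\item\label{pa1} The canonical morphism $\cofib(E^c(A)\to E^c(X))\to E(\cO^c(X),\cZ_A)$ is an equivalence.
\item\label{pa2} If $X=A\cup B$ for a closed invariant subset $B$, then $E^c$ sends the square formed by $A\cap B$, $A$, $B$ and $X$ to a push-out square.
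\item\label{pa3} For closed invariant subsets $X'$ with $A\subseteq X'\subseteq X$ there are equivalences
\[
\cofib(E^c(A)\to E^c(X'))\simeq E^c(X'\setminus A)
\]
which are natural for inclusions of such subsets.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $A$ is not empty. The fibre of $E^c(X)\to E(\cO^c(X),\cZ_A)$ is the colimit of $E(Y,\cZ\cap Y)$ over the members $Y$ of $\cZ_A$ which contain $\cO^c(A)$. For Assertion~\ref{pa1} it thus suffices to show that $E^c(A)\to E(Y,\cZ\cap Y)$ is an equivalence for each such $Y$.

The set of points $(t,x)$ of $Y$ with $d(x,A)\ge1/2$ belongs to $\cZ$. By excision we may remove it. Then consider
\[
V:=\{((t,x),(t,a))\mid(t,x)\in Y,\ a\in A,\ d(x,a)\le2d(x,A)\}\,.
\]
This set is invariant, and $V\cup V^{-1}$ satisfies (C1) since $d(x,a)\le1$ on $V$. Let $((t_i,x_i),(t_i,a_i))$ be a sequence in $V$, one of whose components tends to a point. Then the $x_i$ lie in a compact set, and their accumulation points lie in $\partial Y\subseteq A$. So $d(x_i,A)\to0$, hence $d(x_i,a_i)\to0$, and (C2) holds. Thus $\cO^c(A)$ is coarsely dense in $Y$, and \eqref{eq:dense} applies.

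For Assertion~\ref{pa2} note that the complement of $\cO^c(B)$ lies in a member of $\cZ_A$, and that $\cZ_A$ restricts to $\cZ_{A\cap B}$ on $\cO^c(B)$. So $E(\cO^c(B),\cZ_{A\cap B})\simeq E(\cO^c(X),\cZ_A)$ by excision, and we apply Assertion~\ref{pa1} twice.

For Assertion~\ref{pa3} we put $U:=X'\setminus A$ and
\[
T:=\{(t,u)\in[0,\infty)\times U\mid t\cdot d(u,A)\ge1\}\,.
\]
Let $T_0$ and $T_1$ be $T$ with the structures induced from $\cO^c(X')$ and from $\cO^c(U)$, respectively. The families $\cZ_A$ on $\cO^c(X')$ and $\cZ$ on $\cO^c(U)$ contain the respective complements of $T$, and they restrict to the same family $\cY$ on $T$. The two bornologies on $T$ agree, since $d(u,A)$ is bounded below where $t$ is bounded. Hence the identity is a morphism $T_0\to T_1$. Using excision we get a zig-zag
\[
E(\cO^c(X'),\cZ_A)\xleftarrow{\ \simeq\ }E(T_0,\cY)\longrightarrow E(T_1,\cY)\xrightarrow{\ \simeq\ }E^c(U)
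\]
which is natural in $X'$.

We check that (R2) applies to the middle arrow. Let $V$ be a symmetric invariant entourage of $T_1$. Let $Y$ be the set of points $(t,u)$ for which there is $((t,u),(t',u'))$ in $V$ with $d(u,u')>d(u,A)$. By (C2) no sequence in $Y$ tends to a point of $U$, so $Y$ belongs to $\cY$. The restriction of $V$ to $T\setminus Y$ satisfies (C1), and it satisfies (C2) at the points of $U$. Let $((t_i,u_i),(t_i',u_i'))$ be a sequence in this restriction such that $(t_i,u_i)$ tends to a point $a$ of $A$. Then $d(u_i,u_i')\le d(u_i,A)\to0$. Hence $u_i'\to a$ and $t_i'\ge1/d(u_i',A)\to\infty$. So the restriction is an entourage of $T_0$.
\end{proof}

\section{Steenrod theories and reduction to $G$-orbits}\label{sec:steenrod}

Closed invariant subsets of objects of $G\Met$ are given the induced structures. They again belong to $G\Met$.

\begin{ddd}\label{def:steenrod}
A functor $h\colon G\Met\to\Spt$ is called a Steenrod theory if it has the following properties:
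\begin{enumerate}
\item[(S1)] It is homotopy invariant and sends morphisms which are homeomorphisms to equivalences.
\item[(S2)] We have $h(\emptyset)\simeq0$, and $h$ sends decompositions into two closed invariant subsets to push-out squares.
\item[(S3)] For every decreasing sequence $X_0\supseteq X_1\supseteq\cdots$ of closed invariant subsets of an object of $G\Met$, the morphism $h(\bigcap_nX_n)\to\lim_nh(X_n)$ is an equivalence.
\end{enumerate}
\end{ddd}

Fibres and cofibres of transformations between Steenrod theories are Steenrod theories. We write $h(X,A):=\cofib(h(A)\to h(X))$.

\begin{prop}\label{prop:cont}
If $E$ is regular, then $E\cO^\infty$ satisfies (S1) and (S2). If $E$ is in addition countably additive, then $E\cO^\infty$ is a Steenrod theory.
\end{prop}

\begin{proof}
The first assertion follows from (R3) and Propositions~\ref{prop:cc} and \ref{prop:pairs}.\ref{pa2}. For (S3) we put $U_n:=X_n\setminus\bigcap_mX_m$. By Proposition~\ref{prop:pairs}.\ref{pa3} we must show that $\lim_nE^c(U_n)\simeq0$. Let $i_n\colon U_{n+1}\to U_n$ be the inclusions. Then we must show, for every $k$, that $1-\mathrm{sh}$ is bijective on $\prod_n\pi_kE^c(U_n)$, where $\mathrm{sh}(\xi)_n:=i_{n,*}\xi_{n+1}$.

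On the free union $D_n:=\bigsqcup^{\mathrm{free}}_{m\ge n}\cO^c(U_m)$ we consider the big family $\cY_n$ of all unions $\bigsqcup_mY_m$ with $Y_m$ in $\cZ$. We apply countable additivity to $D_n$ and to these unions. Products of abelian groups distribute over filtered colimits, so we obtain
\[
\pi_kE(D_n,\cY_n)\cong\prod_{m\ge n}\pi_kE^c(U_m)\,.
\]
The $U_m$ are closed in $U_0$, decreasing, and have empty intersection. So a compact subset of $U_n$ meets only finitely many of them. It follows that the map $D_n\to\cO^c(U_n)$ given by the inclusions is proper and controlled, and that it sends $\cY_n$ to $\cZ$. It induces a homomorphism
\[
\sigma_n\colon\prod_{m\ge n}\pi_kE^c(U_m)\to\pi_kE^c(U_n)\,.
\]
We define an endomorphism $\sigma$ of the full product by $\sigma(\xi)_n:=\sigma_n((\xi_m)_{m\ge n})$.

The coarsely disjoint decomposition $D_n=\cO^c(U_n)\sqcup D_{n+1}$ gives $\sigma=1+\mathrm{sh}\circ\sigma$. The map $D_{n+1}\to\cO^c(U_n)$ factors both through $\cO^c(U_{n+1})$ and through the map $D_{n+1}\to D_n$ induced by the $i_m$. This gives $\mathrm{sh}\circ\sigma=\sigma\circ\mathrm{sh}$. Hence $\sigma$ is inverse to $1-\mathrm{sh}$.
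\end{proof}

\begin{prop}\label{prop:an}
For every $G$-$C^*$-algebra or $G$-$C^*$-category $B$, the functor $X\mapsto\KK^G(C_0(X),B)$ is a Steenrod theory. Its value on a pair $(X,A)$ is $\KK^G(C_0(X\setminus A),B)$.
\end{prop}

\begin{proof}
The $\KK^G$-class of a $C^*$-category is by definition that of an associated $C^*$-algebra, so let $B$ be an algebra. In a second countable proper $G$-space all closed invariant subsets are split-closed \cite[Prop.~1.12]{KKG}. Therefore \cite[Thm.~1.15]{KKG} gives (S1), the formula for pairs, and hence (S2). It also gives (S3) if $B$ is separable.

In general, since $C_0(X)$ is separable, $\KK^G(C_0(X),B)$ is the colimit of $\KK^G(C_0(X),B')$ over the separable invariant subalgebras $B'$ of $B$ \cite[Sec.~1]{KKG}. Every countable set of such subalgebras has an upper bound. So this colimit commutes with countable limits of spectra, and (S3) follows.
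\end{proof}

For $X$ in $G\Met$ we choose a proper continuous function $\lambda\colon X/G\to[0,\infty)$ and regard it as a function on $X$. For a Steenrod theory $h$, (S3) gives $\lim_nh(\{\lambda\ge n\})\simeq0$. Together with (S2) this yields
\begin{equation}\label{eq:lf}
h(X)\simeq\lim_nh(X,\{\lambda\ge n\})\,,\qquad h(X,\{\lambda\ge n\})\simeq h(\{\lambda\le n\},\{\lambda=n\})\,,
\end{equation}
naturally in $h$. In particular, for a sequence of finite proper complexes $L_n$ we have
\begin{equation}\label{eq:prod}
h\Big(\bigsqcup_nL_n\Big)\simeq\prod_nh(L_n)\,.
\end{equation}

Next we approximate cocompact spaces by finite complexes. We use that a continuous equivariant map from a cocompact object of $G\Met$ to any object of $G\Met$ is proper and uniformly continuous, cf.\ \cite[Lem.~10.4]{BEL}. It is therefore a morphism if the target has the coarse structure indicated by the subscript $\pr$ in the proof of Proposition~\ref{prop:cc}.

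\begin{lem}\label{lem:embed}
Let $X$ be a second countable, locally compact Hausdorff space with a proper cocompact $G$-action. Then $X$ is equivariantly homeomorphic to the intersection of a decreasing sequence of closed invariant subsets $X_n$ of a cocompact object $\Lambda=\Lambda_{\pr}$ of $G\Met$, where each $X_n$ is $G$-homotopy equivalent to a finite proper complex.
\end{lem}

\begin{proof}
Let $X$ be non-empty. We choose a continuous function $f_0\colon X\to[0,1]$ with compact support $D$ such that the translates of $\{f_0=1\}$ cover $X$. For $k\ge1$ we put $f_k:=f_0u_k$, where the continuous functions $u_k\colon X\to[0,1]$ separate the points. The set $S:=\{g\mid gD\cap D\ne\emptyset\}$ is finite. We let $G$ act on $[0,1]^{G\times\NN}$ by translation and define
\[
\Lambda_e:=\{y\mid y_{e,0}=1\text{ and }y_{g,k}=0\text{ for all }g\notin S\text{ and all }k\}\,,\qquad\Lambda:=\bigcup_{g\in G}g\Lambda_e\,.
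\]
We give $\Lambda$ the invariant metric $\sup_{g,k}2^{-k}|y_{g,k}-y'_{g,k}|$. The set $\Lambda_e$ is compact. If a point of $g\Lambda_e$ has distance less than $1$ from $\Lambda_e$, then $g$ is in $S$. So $\Lambda$ is locally compact, the action is proper and cocompact, and we obtain an object $\Lambda_{\pr}$ of $G\Met$.

The formula $j(x)_{g,k}:=f_k(g^{-1}x)$ defines a continuous equivariant map $j\colon X\to\Lambda$. If $j(x)=j(x')$, we choose $g$ with $f_0(g^{-1}x)=1$. Then $u_k(g^{-1}x)=u_k(g^{-1}x')$ for all $k$, so $x=x'$. Since $j$ is also proper, it is a closed embedding.

Let $q_n\colon\Lambda\to\Lambda$ set the coordinates with $k>n$ to zero. Its image is a union of faces of the cube $[0,1]^{G\times\{0,\dots,n\}}$. Dividing every coordinate interval into $2^n$ equal parts makes this image a $G$-finite cubical complex. Let $L_n$ be the union of the closed cells which meet $q_nj(X)$, and put $X_n:=q_n^{-1}(L_n)$.

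The map $q_n$ sends every cell of level $n+1$ into a cell of level $n$, so $X_{n+1}\subseteq X_n$. The set $X_n$ contains $j(X)$ and lies in its closed $2^{-n}$-neighbourhood, so $\bigcap_nX_n=j(X)$. The linear homotopy from $\id$ to $q_n$ preserves each $g\Lambda_e$ and retracts $X_n$ equivariantly onto $L_n$. Finally, the barycentric subdivision of $L_n$ is a finite proper complex.
\end{proof}

For the proof of Theorem~\ref{thm:B} we state the uniqueness of Steenrod theories in a quantitative form.

\begin{prop}\label{prop:eight}
Let $h_0\to h_1\to\dots\to h_8$ be transformations of Steenrod theories, each of which is zero on homotopy groups for all finite proper complexes. Then $\pi_*h_0(X)\to\pi_*h_8(X)$ is zero for every $X$ in $G\Met$.
\end{prop}

\begin{proof}
We use three times the following observation. If two composable morphisms of three-term exact sequences vanish on the outer terms, then their composite vanishes on the middle term.

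Let $X$ be cocompact. By Lemma~\ref{lem:embed}, (S1) and (S3) we have Milnor sequences
\[
0\to{\lim_n}^1\pi_{k+1}h_i(X_n)\to\pi_kh_i(X)\to\lim_n\pi_kh_i(X_n)\to0\,.
\]
Every transformation vanishes on the outer terms. So a composite of two consecutive transformations vanishes on $\pi_*h_i(X)$. By the long exact sequence, a composite of four vanishes on the homotopy groups of every cocompact pair. For general $X$ we apply the Milnor sequence of the limit in \eqref{eq:lf}, whose terms are values on cocompact pairs.
\end{proof}

We consider a $G$-set as an object of $G\UBC$ with the discrete uniform structure and the minimal coarse structure and bornology.

\begin{kor}\label{kor:unique}
A transformation of Steenrod theories is an equivalence if it is an equivalence on $G/H$ for all finite subgroups $H$.
\end{kor}

\begin{proof}
The cofibre $h$ is a Steenrod theory which vanishes on these orbits. By (S1), (S2) and induction on the dimension, as in \cite[Prop.~8.1]{BEL}, it vanishes on all finite proper complexes. Now apply Proposition~\ref{prop:eight} to the identity of $h$.
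\end{proof}

\section{The Paschke equivalence for the maximal twist}\label{sec:A}

We recall the construction of $p$ from \cite[Sec.~6 and 7]{BEL}. Let $\bQ(X)$ be the quotient of $\bV^G(\cO(X)\otimes G_{can,max})$ by the ideal of the family $(N_n\times G)_n$, so that $\KX(X)\simeq K(\bQ(X))$. A function $f$ in $C_0(X)$ acts on an object by the integral $\phi(f)$ of its pull-back against the measure. There is a multiplication functor
\begin{equation}\label{eq:mult}
C_0(X)\otimes\bQ(X)\to\bQ^{(G)}_{\std}\,,\qquad f\otimes[b]\mapsto[\phi(f)b]\,.
\end{equation}
The morphism $p_X$ is the exterior product with $C_0(X)$ followed by \eqref{eq:mult}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We define $\bar\bQ(X)$ like $\bQ(X)$, but with $G_{max,max}$. It has the same objects as $\bQ(X)$, and $\bKX(X)\simeq K(\bar\bQ(X))$ by \eqref{eq:cone} and \eqref{eq:quot}. The functor \eqref{eq:mult} is well-defined by \cite[Lem.~5.8 and 5.9]{BEL}. These lemmas say that the commutator of $\phi(f)$ with any morphism belongs to $\bC$, and that so does the product of $\phi(f)$ with a morphism in the ideal. Their proofs use that the factor $G$ is bounded, but they do not use its coarse structure. So \eqref{eq:mult} extends to $C_0(X)\otimes\bar\bQ(X)$ by the same formula.

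The input of the construction in \cite[Sec.~7]{BEL} is the functor $\bQ$ together with the functors $C_0(X')\otimes\bQ(X)\to\bQ^{(G)}_{\std}$ which \eqref{eq:mult} induces for morphisms $X\to X'$. The construction is functorial in this input. Applied to $\bQ\to\bar\bQ$ it yields $\bar p$ and the equivalence $p\simeq\bar p\circ\kappa$. This proves Assertion~\ref{A1}.

By Lemma~\ref{lem:reg} and Proposition~\ref{prop:cont}, $\bKX$ is a Steenrod theory. By Proposition~\ref{prop:an}, so is $\KA$. In view of Corollary~\ref{kor:unique} it suffices for Assertion~\ref{A2} to consider $X=G/H$ with $H$ finite. Since $p_{G/H}$ is an equivalence by \cite[Thm.~1.5]{BEL}, we must show that $\kappa_{G/H}$ is one.

The cone over a discrete space is flasque. So for discrete $X$ the morphism $\kappa_X$ is the suspension of the map induced on $K$-theory by
\begin{equation}\label{eq:disc}
\bV^G(X\otimes G_{can,max})\to\bV^G(X\otimes G_{max,max})\,.
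\end{equation}
For $X=G/H$ consider two objects. Their supports meet $\{H\}\times G$ in finite sets $\{H\}\times S$ and $\{H\}\times S'$. A morphism between them in the target preserves the $G/H$-coordinate. Its propagation in the direction of $G$ therefore lies in $G(S'\times S)$, which is an entourage of $G_{can}$. So \eqref{eq:disc} is an isomorphism, and Assertion~\ref{A2} follows.

The first equivalence in Assertion~\ref{A3} is Lemma~\ref{lem:proper}.\ref{pr2}. By definition, $\KAlf(X)$ is the limit of $\KA(U)$ over the open invariant subsets $U$ with cocompact closure. The sets $\{\lambda<n\}$ are cofinal among these. So the second equivalence follows from Proposition~\ref{prop:an} and \eqref{eq:lf}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kor:A}]
If $G$ is finite, then $G_{can,max}=G_{max,max}$ and $p=\bar p$. For the second assertion we use the zig-zag
\[
A\to\bC^{(G)}_{\std,+}\leftarrow\bC^{(G)}_{\std}\to\mathrm{fib}\big(\mathbf{M}\bC^{(G)}_{\std}\to\bQ^{(G)}_{\std}\big)\leftarrow\Sigma^{-1}\bQ^{(G)}_{\std}
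\]
in $\KK^G$ from the proofs of \cite[Prop.~10.15 and 10.16]{BEL}. It is shown there that $\KK^G(C_0(X),-)$ sends all its arrows to equivalences if $X$ is a finite proper complex. Each term defines a Steenrod theory by Proposition~\ref{prop:an}. So $\KA(X)\simeq\Sigma\KK^G(C_0(X),A)$ on $G\Met$ by Corollary~\ref{kor:unique}. We combine this with Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
By Theorem~\ref{thm:A} it suffices to show that $\kappa_X$ is not an equivalence. Let first $X=G\times\NN$. We choose a sequence $(g_n)$ in $G$ which is not contained in any finitely generated subgroup. We make $\ell^2(G\times\NN)$ into two objects $C_0$ and $C_1$ of the domain of \eqref{eq:disc}. In $C_0$ the basis vector $\delta_{(g,n)}$ is placed at $((g,n),g)$, and in $C_1$ it is placed at $((g,n),gg_n)$. The identity operator is an isomorphism between them in the target of \eqref{eq:disc}.

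Suppose that $[C_0]=[C_1]$ already in $K_0$ of the domain. By $u$-continuity this equality holds for a coarse structure generated by one entourage. So there is a finitely generated subgroup $G'$ such that, for this structure, every set $\{(e,n)\}\times G'$ is a union of coarse components. These sets are bounded. Restriction to one of them is therefore a functor to finite-dimensional Hilbert spaces. If $g_n$ is not in $G'$, the dimension is $1$ for $C_0$ and $0$ for $C_1$. This is a contradiction, so $\kappa_{G\times\NN}$ is not injective on homotopy groups.

The cofibre $E$ of $K\bC\cX^G_{G_{can,max}}\to K\bC\cX^G_{G_{max,max}}$ is regular. We have just seen that $E^c(G\times\NN)\not\simeq0$, and the proof of Theorem~\ref{thm:A} shows that $E^c(G)\simeq0$. By Proposition~\ref{prop:pairs}.\ref{pa3} we get $E^c(G\times\NN^+)\simeq E^c(G\times\NN)\not\simeq0$.
\end{proof}

\section{The canonical twist and assembly maps}\label{sec:assembly}

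For $N$ in $\KK^G$ we let $\hat K_N$ be the equivariant homology theory of \cite[Def.~15.10]{BEL}. On an orbit $S$ it is given by
\[
\hat K_N(S)=K((N\otimes\CC[S])\rtimes_rG)\,,
\]
where $\CC[S]$ is the $C^*$-category with object set $S$ whose morphisms are the multiples of the identities. It is extended to $G$-spaces by colimits. We apply it to $G$-$C^*$-categories through the symmetric monoidal functor $\kk^G$, and we use the following facts.
\begin{enumerate}
\item[(D1)] The functor $N\mapsto\hat K_N$ preserves colimits and inverts Morita equivalences of $G$-$C^*$-categories. There are natural equivalences $\hat K_{\bB}(G/H)\simeq K(\bB\rtimes_rH)$ \cite[Cor.~15.17]{BEL}.
\item[(D2)] For a separable $G$-$C^*$-algebra $B$, the assembly map $\hat K_B(\EG)\to\hat K_B(*)$ is an equivalence if and only if $G$ satisfies the Baum--Connes conjecture with coefficients in $B$, see \cite{Kranz} and \cite[Sec.~15]{BEL}.
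\item[(D3)] Let $\bC^u$ be the full subcategory of unital objects of $\bC$. Then $\hat K_{\bC^u}\simeq K\bC^G$, and for $G$-sets $T$ there is a natural Morita equivalence $\bC^u\otimes\CC[T]\to\bV(T_{min,max})$, see \cite[Prop.~16.2]{BEL} and its proof.
\end{enumerate}

For a $G$-CW-complex $W$ and $Z$ in $G\BC$ we define
\[
E^W(Z):=\hat K_{\bV(Z^\flat)}(W)\,,\qquad h^W:=E^W\cO^\infty\,.
\]

\begin{lem}\label{lem:hW}\mbox{}
\begin{enumerate}
\item\label{h1} The functor $E^W$ is a regular coarse homology theory. If $W$ is a finite proper complex, then $h^W$ is a Steenrod theory.
\item\label{h2} On $G\Met$ we have $h^{*}\simeq\KX$, where $*$ is the one-point space.
\item\label{h3} For a finite proper complex $L$ we have $h^W(L)\simeq\Sigma K\bC^G(W\times L)$, naturally in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
By (D1) and Lemma~\ref{lem:cross} for the group $H$ we have
\[
E^{G/H}(Z)\simeq K\bC\cX^H(\mathrm{Res}^G_HZ^\flat\otimes H_{can,min})\,.
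\]
This theory is regular by Lemma~\ref{lem:reg}. If $H$ is finite, then $H_{can,min}=H_{max,max}$, so it is also countably additive. Now $E^W$ is a colimit of such theories. For a finite proper complex it is a finite colimit involving only finite subgroups. Assertion~\ref{h1} follows with Proposition~\ref{prop:cont}. Assertion~\ref{h2} follows from the case $H=G$ and Lemma~\ref{lem:proper}.\ref{pr1}.

For Assertion~\ref{h3} we consider the two functors
\[
L\mapsto\big(S\mapsto(E^S)^c(L)\big)\,,\qquad L\mapsto\big(S\mapsto\Sigma K\bC^G(S\times L)\big)
\]
from $G$-finite $G$-CW-complexes with finite stabilizers to $\mathrm{Fun}(G\Orb,\Spt)$. These complexes underlie objects of $G\Met$ by Lemma~\ref{lem:embed}. Both functors are reduced, homotopy invariant and excisive for cell attachments; for the first one we use Propositions~\ref{prop:cc} and \ref{prop:cont}. By \cite[Cor.~10.9]{BEL}, an equivalence between two such functors on the orbits with finite stabilizers extends to all these complexes.

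For such an orbit $T$ the cone $\cO(T)$ is flasque and $T^\flat=T_{min,max}$. By (D1) and (D3) we get
\[
(E^S)^c(T)\simeq\Sigma\hat K_{\bV(T_{min,max})}(S)\simeq\Sigma K((\bC^u\otimes\CC[S\times T])\rtimes_rG)\simeq\Sigma K\bC^G(S\times T)\,,
\]
naturally in $S$ and $T$. In the last step we use that both sides send the decomposition of the $G$-set $S\times T$ into orbits to a sum. Thus the two functors are equivalent. Extending by colimits in $S$ gives the assertion.
\end{proof}

The next proposition contains the analytic part of Theorem~\ref{thm:B}. The use of a space of probability measures is due to Higson \cite{Higson} and to Skandalis, Tu and Yu \cite{STY}, who obtain injectivity of assembly maps in this way. For our coefficients we also need surjectivity. We derive it from a local principle for norms in the Roe category.

\begin{prop}\label{prop:assembly}
Assume that $G$ embeds coarsely into a Hilbert space or satisfies the Baum--Connes conjecture with coefficients. Then $h^{\EG}(X)\to h^*(X)$ is an equivalence for every $X$ in $G\Met$.
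\end{prop}

We first state and prove the local principle. Let $X$ be in $G\Met$ and put $Z:=\cO^c(X)$. Let $\mathbf{P}$ be the quotient of
\[
\mathbf{D}:=\bV^G(Z^\flat\otimes G_{can,min})=\bV^G(Z\otimes G_{can,max})
\]
by the ideal of the family $(Y\times G)_{Y\in\cZ}$. Forgetting the action and the $G$-coordinate gives an isometric functor $\mathbf{D}\to\bV(Z)$. We use it to regard the measures of objects of $\mathbf{D}$ as measures on $Z$.

For $x$ in $X$, the subsets $Y$ of $Z$ with $x\notin\partial Y$ form a non-equivariant big family. We let $\|-\|_x$ be the corresponding quotient $C^*$-seminorm on $\bV(Z)$. By \eqref{eq:norm} we have
\begin{equation}\label{eq:normx}
\|b\|_x=\inf_{n,U}\|b\,\mu([n,\infty)\times U)\|=\inf_{n,U}\|\mu'([n,\infty)\times U)\,b\|\,,
\end{equation}
where $U$ runs over the neighbourhoods of $x$.

\begin{lem}\label{lem:local}
The norm of the class in $\mathbf{P}$ of a morphism $b$ of $\mathbf{D}$ is $\sup_{x\in X}\|b\|_x$.
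\end{lem}

\begin{proof}
Both expressions are $C^*$-seminorms on $\mathbf{D}$, so it suffices to show that they have the same kernel. The ideal is annihilated by every $\|-\|_x$. Conversely, assume that $\|b\|_x=0$ for all $x$. By a finite covering argument we have
\begin{equation}\label{eq:locnull}
\lim_{n\to\infty}\|b\,\mu([n,\infty)\times B)\|=0
\end{equation}
for every relatively compact subset $B$ of $X$.

Let $\epsilon>0$ and choose $b'$ with $\|b-b'\|\le\epsilon$ which is controlled by a symmetric invariant entourage $V$. We use the following estimate twice. Suppose that $V$ moves the points of the sets $S_i=[n_i,\infty)\times A_i$ by at most $1$ in the direction of $X$. Suppose also that the indices can be coloured with $r$ colours so that the sets $V_0[A_i]$ of each colour are pairwise disjoint. Then the operators $b'\mu(S_i)$ of one colour have mutually orthogonal domains and ranges, and hence
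\begin{equation}\label{eq:colour}
\Big\|b\,\mu\Big(\bigcup_iS_i\Big)\Big\|\le r\sup_i\|b\,\mu(S_i)\|+(r+1)\epsilon\,.
\end{equation}

First we take $S_g=[n,\infty)\times gB$ for $g$ in $G$. Since the action is proper, each $V_0[gB]$ meets a bounded number of the others. So there is a colouring with $r$ depending only on $B$. The condition on $V$ holds for large $n$ by \eqref{eq:unif}. Since $b$ is invariant, all norms $\|b\mu(S_g)\|$ are equal. As $\epsilon$ is arbitrary, we conclude that \eqref{eq:locnull} also holds with $GB$ in place of $B$.

Next we take $S_k=[n_k,\infty)\times\ell^{-1}(k)$ with $\ell$ as in \eqref{eq:ell}, and we colour by $k$ modulo $3$. By the first step and \eqref{eq:unif} we can choose the $n_k$ so that $\|b\mu(S_k)\|\le\epsilon$ and the condition on $V$ holds. The complement $Y$ of $\bigcup_kS_k$ belongs to $\cZ$, and \eqref{eq:colour} gives $\|b\mu(Y^c)\|\le7\epsilon$. By \eqref{eq:norm}, $b$ lies in the ideal.
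\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:assembly}]
We consider the object
\begin{equation}\label{eq:N}
N:=\cofib\Big(\colim_{Y\in\cZ}\kk^G(\bV(Y^\flat))\to\kk^G(\bV(Z^\flat))\Big)
\end{equation}
of $\KK^G$. By Proposition~\ref{prop:cc} and (D1), the morphism in question is the assembly map $\hat K_N(\EG)\to\hat K_N(*)$. Every object of $\KK^G$ is a filtered colimit of classes of separable algebras. So if $G$ satisfies the Baum--Connes conjecture with coefficients, we are done by (D1) and (D2).

Assume now that $G$ embeds coarsely into a Hilbert space. By \cite[Sec.~6]{STY} there is a non-empty compact metrizable $G$-space $\Omega_0$ such that the groupoid $\Omega_0\rtimes G$ has a continuous proper function of negative type. By integration the same holds for the space $\Omega$ of probability measures on $\Omega_0$ with the weak-$*$ topology. Tu's theorem \cite{Tu} and \cite{CEO} then show that $G$ satisfies the Baum--Connes conjecture with coefficients in $C(\Omega)\otimes B$ for every separable $B$. We consider the square
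\[
\xymatrix{\hat K_N(\EG)\ar[r]\ar[d]_{\simeq}&\hat K_N(*)\ar[d]^{\iota}\\
\hat K_{C(\Omega)\otimes N}(\EG)\ar[r]^-{\simeq}&\hat K_{C(\Omega)\otimes N}(*)}
\]
induced by the unit of $C(\Omega)$. The lower arrow is an equivalence by the colimit argument above. The left arrow is an equivalence because the convex set $\Omega$ is equivariantly contractible for every finite subgroup. Hence $\iota$ has a right inverse, and it suffices to construct a left inverse.

By Lemma~\ref{lem:cross} and \eqref{eq:quot}, the functor $\bV(Z^\flat)\rtimes_rG\to\mathbf{P}$ induces an equivalence $\hat K_N(*)\simeq K(\mathbf{P})$. We will extend this functor to a functor
\[
\bar m\colon(C(\Omega)\otimes\bV(Z^\flat))\rtimes_rG\to\mathbf{P}
\]
which annihilates the morphisms of $(C(\Omega)\otimes\bV(Y^\flat))\rtimes_rG$ for all $Y$ in $\cZ$. It then induces a morphism $\hat K_{C(\Omega)\otimes N}(*)\to K(\mathbf{P})$, which is the desired left inverse.

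Since the action on $X$ is proper, there is a continuous function $c\colon X\to[0,1]$ whose translates form a locally finite partition of unity. We fix $\omega_0$ in $\Omega_0$ and define
\[
\theta\colon X\to\Omega\,,\qquad\theta(x):=\sum_{g\in G}c(g^{-1}x)\,\delta_{g\omega_0}\,.
\]
This map is equivariant and continuous for the total variation norm. The group acts isometrically for this norm, and every $u$ in $C(\Omega)$ is uniformly continuous for it. Hence
\begin{equation}\label{eq:equi}
\lim_{y\to x}\ \sup_{h\in G}|u(h^{-1}\theta(y))-u(h^{-1}\theta(x))|=0\,.
\end{equation}

Let $a=\sum_j(u_j\otimes T_j,g_j)$ be a finite sum in the algebraic crossed product. We define a morphism of $\bV(Z^\flat)\rtimes_rG$, and hence of $\mathbf{D}$, by
\[
m(a):=\sum_j\big((u_j\circ\theta)\,T_j,\,g_j\big)\,,
\]
where a bounded function on $X$ acts through the measure of the target of $T_j$. For $\omega$ in $\Omega$ we also define the morphism
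\[
a(\omega):=\sum_j\sum_{h\in G}u_j(h^{-1}\omega)\,e'_{hg_j^{-1}}\,(hT_j)\,e_h^*
\]
of $\bV(Z)$. It arises from the regular representation \eqref{eq:regrep} of $a$ by evaluating all matrix entries at $\omega$. So $a\mapsto a(\omega)$ is compatible with composition and involution, and $\|a(\omega)\|$ is at most the reduced norm $\|a\|$.

The matrix of $m(a)$ is obtained from that of $a(\omega)$ by replacing the scalar $u_j(h^{-1}\omega)$ with the function $y\mapsto u_j(h^{-1}\theta(y))$. For a neighbourhood $U$ of $x$ we thus have
\[
\big\|\mu'([0,\infty)\times U)\,\big(m(a)-a(\theta(x))\big)\big\|\le\sum_j\|T_j\|\sup_{h\in G,\,y\in U}|u_j(h^{-1}\theta(y))-u_j(h^{-1}\theta(x))|\,.
\]
By \eqref{eq:normx} and \eqref{eq:equi} it follows that $\|m(a)-a(\theta(x))\|_x=0$ for every $x$. Consequently $\|m(a)\|_x\le\|a\|$, and $\|-\|_x$ vanishes on $m(aa')-m(a)m(a')$ and on $m(a^*)-m(a)^*$. By Lemma~\ref{lem:local}, the assignment $a\mapsto[m(a)]$ is a contractive $*$-functor to $\mathbf{P}$. Its continuous extension $\bar m$ has the required properties: $m(a)=a$ if all $u_j$ are $1$, and $m(a)$ is supported on $Y\times G$ if all $T_j$ are supported on the invariant set $Y$.
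\end{proof}

\section{The finiteness criterion and examples}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Using Lemma~\ref{lem:hW}.\ref{h2} we define functors on $G\Met$ by
\[
R_d:=\cofib\big(h^{W_d}\to h^*\simeq\KX\xrightarrow{\ p\ }\KA\big)\,.
\]
They are Steenrod theories by Lemma~\ref{lem:hW}.\ref{h1} and Proposition~\ref{prop:an}. For a finite proper complex $L$ the morphism $p_L$ is an equivalence by \cite[Thm.~1.5]{BEL}. So Lemma~\ref{lem:hW}.\ref{h3} gives
\begin{equation}\label{eq:RM}
R_d(L)\simeq\Sigma M_d(L)\,,
\end{equation}
compatibly with increasing $d$. Furthermore, $\colim_dR_d(X)$ is the cofibre of the composite
\begin{equation}\label{eq:comp}
h^{\EG}(X)\to\KX(X)\xrightarrow{\ p_X\ }\KA(X)\,.
\end{equation}

Assume that $G$ is $K\bC$-finite. Given $d_0$, we choose $d_0\le d_1\le\dots\le d_8$ successively as in Definition~\ref{def:fin}. By \eqref{eq:RM} and Proposition~\ref{prop:eight}, the map $\pi_*R_{d_0}(X)\to\pi_*R_{d_8}(X)$ is zero for every $X$. Hence \eqref{eq:comp} is an equivalence. This proves Assertion~\ref{B1}.

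From now on we assume the additional hypothesis on $G$. Then the first morphism in \eqref{eq:comp} is an equivalence by Proposition~\ref{prop:assembly}, and therefore
\begin{equation}\label{eq:cofp}
\cofib(p_X)\simeq\colim_dR_d(X)\,.
\end{equation}
This shows that $K\bC$-finiteness is sufficient in Assertion~\ref{B2}.

Conversely, suppose that the condition of Definition~\ref{def:fin} fails for some $d$. Then for every $n\ge d$ there are a finite proper complex $L_n$ and a class $\xi_n$ in $\pi_{k_n}R_d(L_n)$ whose image in $\pi_{k_n}R_n(L_n)$ is not zero. The spectra $M_d(L)$ and the maps between them are $KU$-linear. So by Bott periodicity we may assume that $k_n$ is $0$ or $1$. Let $k$ be a value which occurs for infinitely many $n$, and let $X$ be the disjoint union of the corresponding $L_n$. By \eqref{eq:prod} the $\xi_n$ define a class in $\pi_kR_d(X)$. Its image in $\pi_kR_m(X)$ is non-zero for every $m\ge d$, since its components with $n\ge m$ are non-zero. By \eqref{eq:cofp}, $p_X$ is not an equivalence. This finishes the proof of Assertion~\ref{B2}.

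If $G$ is not $K\bC$-finite on orbits, the same argument with orbits $L_n$ gives a zero-dimensional counterexample. If $G$ is $K\bC$-finite on orbits, then \eqref{eq:prod}, \eqref{eq:RM} and \eqref{eq:cofp} show that $p_S$ is an equivalence for every countable $G$-set $S$ with finite stabilizers. Both $\KX$ and $\KA$ satisfy (S1) and (S2). The induction over skeleta of \cite[Prop.~8.2]{BEL} then extends the equivalence to the complexes in Assertion~\ref{B3}.
\end{proof}

For trivial coefficients the conditions of Definition~\ref{def:fin} imply familiar finiteness properties.

\begin{prop}\label{prop:FP}
Let $\bC=\Hilb_c(\CC)$.
\begin{enumerate}
\item If $G$ is $K\bC$-finite on orbits, then it is of type $FP_\infty$ over $\QQ$.
\item\label{FP2} If $G$ is $K\bC$-finite, then the groups $K^G_0(\EG)$ and $K^G_1(\EG)$ are finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
For the free orbit we have $\pi_*M_d(G)\cong\tilde K_{*-1}(W_d)$, the reduced non-equivariant $K$-homology. By the Chern character, for every $d$ there is $d'$ such that $\tilde H_*(W_d;\QQ)\to\tilde H_*(W_{d'};\QQ)$ vanishes. The first assertion is now Brown's criterion \cite{Brown}.

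For the second assertion let $d'$ belong to $d=1$. The map $K^G_*(L)\to\pi_*M_{d'}(L)$ factors through $\pi_*M_1(L)$ and is therefore zero. So $K^G_*(W_{d'}\times L)\to K^G_*(L)$ is surjective for every finite proper complex $L$. We take $L=W_n$. The two projections from $W_{d'}\times W_n$ are $G$-homotopic as maps to $\EG$. Hence every class in $K^G_*(\EG)$ comes from $K^G_*(W_{d'})$, which is finitely generated in each degree.
\end{proof}

\begin{ex}
The group $\mathbb{Z}\wr\mathbb{Z}$ is finitely generated and amenable. It is not of type $FP_\infty$ over $\QQ$, since its second rational homology is infinite-dimensional. So for $\bC=\Hilb_c(\CC)$ the Paschke transformation fails to be an equivalence on some countable free $G$-set. Finite generation is therefore not enough to exclude the phenomenon of Proposition~\ref{prop:counter}.
\end{ex}

\begin{ex}
Let $G$ be Thompson's group $F$. It is torsion-free, it has a classifying space with finite skeleta, and its rational homology is non-zero in every degree \cite{BG}. It acts properly and isometrically on a Hilbert space \cite{Farley}, so Theorem~\ref{thm:B} applies. We may compute with the exhaustion of $EG$ by its $G$-finite skeleta $W_d$. The inclusions $W_d\to W_{d+1}$ are non-equivariantly null-homotopic, so $G$ is $K\bC$-finite on orbits for every $\bC$. Thus $p$ is an equivalence on all countable, locally finite, finite-dimensional free $G$-simplicial complexes. But for $\bC=\Hilb_c(\CC)$ the group is not $K\bC$-finite by Proposition~\ref{prop:FP}.\ref{FP2}. So $p$ is not an equivalence on some disjoint union of finite proper complexes of unbounded dimension.
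\end{ex}

\begin{ex}
Let $G$ be the Bestvina--Brady group of a finite flag complex which is acyclic but not simply connected \cite{BB}. It is not finitely presented, so it has no $G$-finite model for $\EG$. It acts freely on a contractible complex which is exhausted by acyclic $G$-finite subcomplexes $W_d$. Then $M_d(G)\simeq0$, and by induction over the cells $M_d(L)\simeq0$ for every finite proper complex $L$. So $G$ is $K\bC$-finite for every $\bC$. As a subgroup of a right-angled Artin group it embeds coarsely into a Hilbert space. Hence $p$ is an equivalence on all of $G\Met$, although Corollary~\ref{kor:B} does not apply.
\end{ex}

\end{document}
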